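\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OS}{\textsc{Online-Sorting}}
\newcommand{\Strip}{\textsc{Strip-Packing}}
\newcommand{\Bin}{\textsc{Bin-Packing}}
\newcommand{\Perim}{\textsc{Perimeter-Packing}}
\newcommand{\Sq}{\textsc{Square-Packing}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Lower Bound Proof for Online Sorting\\ and Translational Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online sorting, $n$ numbers from $[0,1]$ are written one at a time into an array with $\gamma n$ cells, and the cost is the sum of the distances between neighbouring numbers.
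Aamand, Abrahamsen, Beretta, and Kleist [SODA 2023] proved that a deterministic $\Delta$-competitive algorithm requires $\gamma\Delta=\Omega(\log n/\log\log n)$.
They concluded that convex polygons cannot be packed online by translation with a constant competitive ratio.

We replace their adaptive adversary by a single random stream: draw $N=\Theta(n/\log n)$ independent values, and repeat the $j$th from last $\lfloor N/j\rfloor$ times.
The analysis consists of two union bounds and Markov's inequality.
It gives the stronger bound $\gamma\Delta=\Omega(\log n)$, and it applies to randomized algorithms.
The lower bounds for strip, bin, perimeter, and square packing then follow from one reduction, and they improve accordingly.
\end{abstract}

\section{Introduction}

A cabinetmaker who cuts shapes from a sheet of veneer may slide each shape around, but may not turn it, since the grain has to run the right way.
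If the orders must be cut as they come in, she has to guess how much room to leave, and where, for shapes she has not yet seen.
Aamand, Abrahamsen, Beretta, and Kleist~\cite{AABK} showed that no strategy keeps her within a constant factor of the offline optimum, even if all shapes are small and convex.

Their argument rests on the problem $\OS[\gamma,n]$.
Reals $s_1,\dots,s_n\in[0,1]$ arrive one by one, and each is stored at once and for good in an empty cell of an array of length $\lfloor\gamma n\rfloor$.
The cost is the length of the walk that starts at $0$, visits the reals in array order, and ends at $1$.
The main lower bound of~\cite[Theorem~1]{AABK} says that a deterministic $\Delta$-competitive algorithm can only exist if $\gamma\Delta=\Omega(\log n/\log\log n)$.
We give a one-page proof of a stronger statement.

\begin{theorem}\label{thm:sort}
For every $n\ge2$, there is a random stream of $n$ reals such that, for all $\gamma,\Delta\ge1$, every deterministic or randomized algorithm for $\OS[\gamma,n]$ satisfies
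\[
\Pr[\mathrm{cost}\le\Delta]\le\frac{72\,\gamma\Delta}{\ln n}.
\]
In particular, if $\OS[\gamma,n]$ has a $\Delta$-competitive algorithm, even a randomized one, then $\gamma\Delta=\Omega(\log n)$.
\end{theorem}

This also answers the question in~\cite[Section~4.2]{AABK} of whether a randomized oblivious adversary can match or exceed the bound proved there.

We next recover all four packing lower bounds of~\cite[Theorem~2]{AABK}.
The problems are defined in Section~\ref{sec:term}.

\begin{theorem}\label{thm:pack}
Fix $\delta\in(0,1]$. The following statements hold for deterministic and randomized online algorithms, on streams of $n$ pieces of diameter at most $\delta$.
\begin{enumerate}[(a)]
\item Every algorithm for \Strip{} has competitive ratio $\Omega(\sqrt{\log n})$.
\item Every algorithm for \Bin{} has competitive ratio $\Omega(\sqrt{\log n})$.
\item Every algorithm for \Perim{} has competitive ratio $\Omega(\sqrt[4]{\log n})$.
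\item No algorithm solves $\Sq[\delta]$. For every algorithm and all large $n$, there is a stream of total area $O(1/\log n)$ that the algorithm fails to pack with probability more than $1/2$.
\end{enumerate}
Parts (a) and (b) remain true for the asymptotic ratio, and on instances with optimum at least any given constant $C$. The hidden constants may depend on $\delta$ and $C$.
\end{theorem}

In~\cite{AABK}, parts (a)--(c) have $\log n/\log\log n$ in place of $\log n$, the area in (d) is $O(\sqrt{\log\log n/\log n})$, and the algorithms are deterministic.

\subsection{What makes the proof shorter}

The adversary of~\cite{AABK} watches the array and works through a sequence of nested grids.
It keeps track of a set of cheap cells for each grid point, and marks parts of the array as deserted whenever it moves to a coarser grid.
The analysis bounds the amount of deserted space, bounds the cost of using it, and maintains a family of disjoint jumps to bound the cost of not using it.

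Our stream ignores the algorithm, so there is nothing to maintain.
We read the cost off the final array, and ask of each jump only which of its two ends was filled first.
Each answer leads to one union bound.
On the packing side, a single reduction serves all four problems, and the perimeter bound no longer needs an offline packing algorithm.

\subsection{Relation to previous work}

\paragraph{Online sorting.}
Several ideas in our proof come from~\cite{AABK}: presenting many copies of a real, letting the number of copies grow over time, and aiming for a cost of order $\Delta/n$ per copy.
Lemma~\ref{lem:early} plays the role of their deserted space.
The use of growing requests to devalue old gaps is much older; see Robson~\cite{Robson} on storage allocation.
Azar, Panigrahi, and Vardi~\cite{APVtsp} also use growing batches, in a deterministic lower bound for the variant in which the range of the input is unknown.
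To our knowledge, the proof in~\cite{AABK} has so far been the only one for the present problem, and its bound is the one quoted in recent work~\cite{TSPsched,Dynamic}.

Fixing a random input is Yao's method~\cite{Yao}.
For $\gamma=1$, Abrahamsen, Bercea, Beretta, Klausen, and Kozma~\cite{ABBKK} used it to prove a randomized $\Omega(\sqrt n)$ bound, and Hu~\cite{Hu} proved an $\Omega(\log n)$ bound for independent uniform reals.
For constant $\gamma>1$, independent uniform reals can be sorted at constant expected cost~\cite{ABBKK,Hermansen}, so the repetitions in our stream matter.
On the algorithmic side, Azar, Panigrahi, and Vardi~\cite{APV} achieve $\gamma\Delta=O(\log^2n)$ for $\gamma$ between a constant and $O(\log^2 n)$; see also Nirjhor and Wein~\cite{NW}.
A gap of a factor $\log n$ remains.

\paragraph{Packing.}
Encoding reals as slopes of thin parallelograms, and cutting a container into pieces of a strip, are both ideas of~\cite{AABK}.
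Section~\ref{sec:connection} merges them into one lemma, which we prove in full.
Aamand, Abrahamsen, Bartlmae, Khan, Kleist, and T\'oth~\cite{TSPsched} recently obtained competitive ratios $O(\log^2n)$ for strip packing and $O(\log n)$ for perimeter packing.

\subsection{Structure of the paper}

Section~\ref{sec:term} defines the problems, and Section~\ref{sec:connection} turns packing algorithms into sorting algorithms.
Section~\ref{sec:sort}, which does not depend on Section~\ref{sec:connection}, proves Theorem~\ref{thm:sort}.
Section~\ref{sec:pack} deduces Theorem~\ref{thm:pack}.

\section{Terminology}\label{sec:term}

In $\OS[\gamma,n]$, the array $A$ has cells $1,\dots,\lfloor\gamma n\rfloor$.
If the final array holds $r_1,\dots,r_n$ from left to right, then
\[
\mathrm{cost}:=\sum_{i=0}^n|r_{i+1}-r_i|,\qquad\text{where } r_0:=0\text{ and }r_{n+1}:=1 .
\]
The offline optimum is always $1$.
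We imagine an extra cell $0$ that holds $A[0]=0$ from the outset.

In the packing problems, convex polygons, called \emph{pieces}, arrive online and are placed irrevocably by translation, with disjoint interiors.
\Strip{} minimizes the used length of $[0,\infty)\times[0,1]$.
\Bin{} minimizes the number of unit squares used.
\Perim{} minimizes the perimeter of the axis-parallel bounding box of a packing in the plane.
In $\Sq[\delta]$, the diameters and the total area of the pieces are at most $\delta$, and all pieces must go into one unit square.

An algorithm is \emph{$\Delta$-competitive} if its expected cost on each fixed input is at most $\Delta$ times the optimum.
The \emph{asymptotic} ratio allows an additive constant as well.
Algorithms may know $n$ in advance.

\section{From packing algorithms to sorting algorithms}\label{sec:connection}

Fix $h,b>0$. For $s\in[0,1]$, let $P(s)$ be the parallelogram with corners
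\[
(0,0),\quad(b,0),\quad(2hs+b,2h),\quad(2hs,2h).
\]
Any $n$ of these pieces have total area $\alpha:=2hbn$.
A \emph{container} is a finite collection of disjoint axis-parallel rectangles whose heights are multiples of $h$.

\begin{lemma}\label{lem:reduction}
Consider an online packing algorithm and a container of area $a\ge\max\{\alpha,h^2\}$.
There is an algorithm for $\OS[2a/\alpha,n]$ that has cost at most $3a/h^2$ on $s_1,\dots,s_n$ whenever the packing algorithm places all of $P(s_1),\dots,P(s_n)$ in the container.
\end{lemma}

\begin{proof}
Cut the container into horizontal shelves of height $h$, and lay them end to end to form $S:=[0,\ell]\times[0,h]$, where $\ell:=a/h\ge h$.
A piece $P(s)$ in the container has height $2h$, so it crosses some shelf from bottom to top.
Keep only its part in the lowest such shelf.
This is a parallelogram in $S$ with bottom edge $[u,u+b]\times\{0\}$ and top edge $[v,v+b]\times\{h\}$, where $v-u=hs$.
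Any two of these parallelograms have disjoint interiors and span the height of $S$, so one is to the left of the other at every height.

To sort a real $s$, we hand $P(s)$ to the packing algorithm and store $s$ in cell $\lfloor u/b\rfloor+1$.
This cell is empty, since the values $u$ differ by at least $b$.
It exists, since $u+b\le\ell$ and the array has $\lfloor 2an/\alpha\rfloor=\lfloor\ell/b\rfloor$ cells.
Once a piece is not placed in the container, we store all remaining reals arbitrarily.

Suppose that all pieces are placed in the container, and let $u_i,v_i$ belong to the $i$th real $r_i$ of the array.
Put $u_0=v_0:=0$, $u_{n+1}:=\ell$, and $v_{n+1}:=\ell+h$.
Both sequences are nondecreasing, and $hr_i=v_i-u_i$ for $0\le i\le n+1$. Hence
\[
h\cdot\mathrm{cost}\le\sum_{i=0}^n\big((v_{i+1}-v_i)+(u_{i+1}-u_i)\big)=2\ell+h\le 3a/h.\qedhere
\]
\end{proof}

\section{Online sorting}\label{sec:sort}

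We first describe the idea.
We would like each real to contribute some amount $\eta$ to the cost.
To avoid this, the algorithm has to put many copies of a real next to a nearly equal value.
When $j$ rounds are left, a round brings at most $N/j$ copies, so ``nearly equal'' means within $\eta N/j$.
Thus there are $j$ chances to hit a target of size about $\eta N/j$, and the success probability is $O(\eta N)$, regardless of $j$.
As the harmonic series diverges, $N=O(n/\log n)$ rounds suffice to produce $n$ reals.
This is where the logarithm comes from.

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
Let $N:=\lceil2n/\ln n\rceil\le3n/\ln n$, and draw $x_N,\dots,x_1$ independently and uniformly from $\{1/n,2/n,\dots,1\}$.
The rounds are counted downwards:
\begin{quote}
For $j=N,N-1,\dots,1$, present $\lfloor N/j\rfloor$ copies of $x_j$ in \emph{round} $j$. Stop after $n$ reals.
\end{quote}
There are enough reals, as $\sum_{j=1}^N\lfloor N/j\rfloor\ge N(\ln N-1)\ge\frac12N\ln n\ge n$.
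Here the middle step is the inequality $1+\ln z\le z$ for $z=\frac12\ln n$.
For every fixed number $y$, counting grid points gives
\begin{equation}\label{eq:hit}
\Pr\big[\,|x_j-y|<\rho\,\big]\le3\rho\qquad\text{if $\rho\ge1/n$ or $\rho=0$.}
\end{equation}

By conditioning on its random bits, we may assume that the algorithm is deterministic.
Let $\eta:=2\Delta/n\ge 1/n$.
Ignoring empty cells, split the final array into \emph{runs}: maximal sequences of consecutive reals from the same round.
The \emph{anchor} of a run is the nearest filled cell $p\ge0$ to its left.
A run from round $j$ with anchor $p$ contributes the term $|x_j-A[p]|$ to the cost.
We call its $d$th real from the left \emph{cheap} if
\[
|x_j-A[p]|<\eta d .
\]
Note that $d\le N/j$.
At most $|x_j-A[p]|/\eta$ reals of the run are not cheap, so at most $\mathrm{cost}/\eta$ reals in total are not cheap.
Therefore,
\begin{equation}\label{eq:cheap}
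\text{if $\mathrm{cost}\le\Delta$, then at least $n/2$ reals are cheap.}
\end{equation}
By maximality, the anchor of a run is filled either after or before the round of that run.
We count the cheap reals of the two kinds separately.

\begin{lemma}\label{lem:late}
The expected number of cheap reals whose anchor is filled after their round is at most $3\eta Nn$.
\end{lemma}

\begin{proof}
Fix a position in the stream, belonging to round $j$, say.
If the real in this position is counted, then $|x_i-x_j|<\eta N/j$ for some $i<j$.
By~\eqref{eq:hit} and a union bound, this has probability at most $j\cdot3\eta N/j=3\eta N$.
\end{proof}

\begin{lemma}\label{lem:early}
The expected number of cheap reals whose anchor is filled before their round is at most $3\eta N\gamma n$.
\end{lemma}

\begin{proof}
If such a real is the $d$th of a run with anchor $p$, charge it to cell $p+d$.
This cell lies after the anchor and no further right than the real itself, so no cell is charged twice.
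It suffices to show that a fixed cell $q$ is charged with probability at most $3\eta N$.

At the start of round $j$, let $p_j$ be the last filled cell among $0,\dots,q$, and define
\[
D_j:=\begin{cases}q-p_j&\text{if }q-p_j\le N/j,\\ 0&\text{otherwise.}\end{cases}
\]
We claim that $\sum_jD_j\le N$ always holds.
Indeed, let $J$ be the largest index with $D_J>0$, if there is one.
The distance $q-p_j$ never grows as time passes, so each of $D_J,\dots,D_1$ is at most $q-p_J\le N/J$.

Suppose that $q=p+d$ is charged by a real from round $j$.
At the start of that round, $p$ is filled.
The cells $p+1,\dots,q$ are empty at that time, because in the end they hold only reals of the run.
Thus $p_j=p$ and $D_j=d$, and cheapness says that $|x_j-A[p_j]|<\eta D_j$.
The values $A[p_j]$ and the integer $D_j$ are determined before round $j$, so $x_j$ is independent of them.
By~\eqref{eq:hit} and a union bound,
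\[
\Pr[q\text{ is charged}]\le\sum_{j=1}^N3\eta\,\E[D_j]\le3\eta N.\qedhere
\]
\end{proof}

By the two lemmas, the expected number of cheap reals is at most $6\eta N\gamma n$.
Now~\eqref{eq:cheap} and Markov's inequality give
\[
\Pr[\mathrm{cost}\le\Delta]\le12\eta N\gamma=\frac{24\gamma\Delta N}{n}\le\frac{72\,\gamma\Delta}{\ln n}.
\]
For a deterministic $\Delta$-competitive algorithm, the left side is $1$, so $\gamma\Delta\ge(\ln n)/72$.
A randomized $\Delta$-competitive algorithm has cost at most $2\Delta$ with probability at least $1/2$, and applying the bound to $2\Delta$ gives $\gamma\Delta\ge(\ln n)/288$.
\end{proof}

\section{Online packing}\label{sec:pack}

Let $s_1,\dots,s_n$ be the random stream of Theorem~\ref{thm:sort}.
Applying that theorem, with $\gamma=2a/\alpha$ and $\Delta=3a/h^2$, to the algorithm of Lemma~\ref{lem:reduction} gives the following.

\begin{corollary}\label{cor:fit}
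The probability that an online algorithm places all of $P(s_1),\dots,P(s_n)$ in a given container of area $a\ge\max\{\alpha,h^2\}$ is at most
\[
\frac{432\,a^2}{h^2\alpha\ln n}.
\]
\end{corollary}

It remains to choose the container for each problem.

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Let $h:=1/\lceil5/\delta\rceil$, so that $1$ is a multiple of $h$, and let $n$ be large in terms of $\delta$.
We will always have $b\le2h/n$.
Sorted by increasing $s_i$, with their bottom edges side by side, the pieces then fit in a $4h\times2h$ rectangle, and hence in a unit square.
In particular, their diameters are less than $5h\le\delta$.

For (a)--(c), choose $b:=2h/n$, so that $\alpha=4h^2$, and put $a^*:=h^2\sqrt{\ln n}/15$.
By Corollary~\ref{cor:fit}, the algorithm stays inside a given container of area between $4h^2$ and $a^*$ with probability at most $108/225<1/2$.
A lower bound on the expected cost for the random stream also holds for some fixed stream.

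\begin{enumerate}[(a)]
\item
Take the container $[0,a^*]\times[0,1]$.
The expected cost is at least $a^*/2=\Omega(\sqrt{\log n})$, whereas the optimum is at most $1$.

\item
Number the bins in order of first use, and take the first $\lfloor a^*\rfloor$ of them as the container.
Again the expected cost is at least $a^*/2$, and the optimum is $1$.

\item
By translating the whole packing, we may assume that the first piece contains the origin.
Take the container $[-R,R]^2$, where $R$ is the largest multiple of $h$ with $4R^2\le a^*$.
If some piece is not contained in it, the bounding box has perimeter more than $2R$.
So the expected cost is at least $R=\Omega(h\sqrt[4]{\log n})$, whereas the optimum is at most $12h$.

\item
Choose $b$ so that $\alpha=900/(h^2\ln n)=O(1/\log n)$.
For large $n$, we have $\alpha\le4h^2\le\delta$, so $b\le2h/n$ and the stream is a valid input for $\Sq[\delta]$.
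By Corollary~\ref{cor:fit} with $a=1$, the algorithm packs it into the unit square with probability at most $432/900<1/2$.
Hence it fails with probability more than $1/2$ on some fixed stream.
\end{enumerate}

Finally, in (a) and (b), append $k:=\lceil C/h^2\rceil$ squares of side $h$ to the stream.
The total area, and thus the optimum, is now at least $C$.
The optimum is also at most the constant $k+1$, while the expected cost of the algorithm is still $\Omega(\sqrt{\log n})$.
The bounds therefore hold on instances with optimum at least $C$, and an additive constant does not affect them.
\end{proof}

\end{document}
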